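\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\WP}{\mathbb{WP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ot}{\otimes}
\newcommand{\can}{\mathsf{can}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Circle bundles over quantum teardrops via left ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Brzezi\'nski and Fairfax that the quantum lens space $L_q(l;1,l)$ is a principal circle bundle over the quantum teardrop $\WP_q(1,l)$. Only the defining relations of the quantum three-sphere are used. By looking at a shortest word in a left ideal, it is then shown that $L_q(N;k,l)$ is a principal bundle over $\WP_q(k,l)$ exactly when $k$ divides $N$. The case $N=1$ is the corrected form of their theorem on the weighted circle action on the sphere. The criterion is extended to all dimensions.
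\end{abstract}
\maketitle

\section{Introduction}
A circle rotating the complex coordinates of an odd-dimensional sphere at speeds $l_0,\ldots,l_n$ has a weighted projective space as its space of orbits. For the three-sphere and speeds $1$ and $l>1$ this is the teardrop. The action is not free, but it becomes free after passing to the quotients of the sphere and of the circle by $\ZZ_l$. The teardrop is therefore the base of a principal bundle whose total space is a lens space.

The quantum counterparts of these spaces are built from the $*$-algebra $\cO(S_q^{2n+1})$, $0<q<1$, of \cite{VakSob}, which has generators $z_0,\ldots,z_n$ and relations
\begin{subequations}\label{sph}
\begin{gather}
z_iz_j=qz_jz_i \quad (i<j), \qquad z_iz_j^*=qz_j^*z_i \quad (i\neq j), \label{sph1}\\
z_iz_i^*=z_i^*z_i+(q^{-2}-1)\sum_{m>i}z_mz_m^*, \qquad \sum_{m=0}^n z_mz_m^*=1. \label{sph2}
\end{gather}
\end{subequations}
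Given positive integers $l_i$, put $\deg z_i=l_i$ and $\deg z_i^*=-l_i$. The elements of degree zero form the algebra $\cO(\WP_q(l_0,\ldots,l_n))$ of the \emph{quantum weighted projective space} \cite{BF}. The components whose degree is a multiple of $N$ add up to the algebra $\cO(L_q(N;l_0,\ldots,l_n))$ of the \emph{quantum lens space} \cite{HonSzy}, which we grade by the degree divided by $N$.

Brzezi\'nski and Fairfax state three theorems in \cite{BF}, all for $n=1$ and weights $k,l$. Theorem~2.1 is a presentation of $\cO(\WP_q(k,l))$. Theorem~3.3, which we take as the main one, says that $\cO(L_q(l;1,l))$ is a principal comodule algebra over $\cO(\WP_q(1,l))$. Theorem~3.2 claims that $\cO(S^3_q)$ itself is principal only for $k=l=1$. This last claim is false, as its authors point out in \cite{BF2}; the right condition is $k=1$.

The original proof of the main theorem verifies a strong connection made of $q$-binomial coefficients. Later proofs, which cover more weights, pass to strong gradings and construct polynomial resolutions of the identity; see \cite[Proposition~6.5]{AKL}, \cite[Section~3]{Brz:Wey} and \cite[Proposition~7.1]{DL}. Principality of the sphere for $k=1$ is obtained in \cite[Theorem~4.3]{BF2} by combining three results. These are the lens space theorem, the freeness of the $\ZZ_l$-action (proved with a determinant in \cite{Brz:smo} and with B\'ezout's lemma in \cite{BF2}), and a lemma on towers of gradings.

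In this article no resolution of the identity has to be found, since it is enough to see that two left ideals are not proper. For the lens space this holds because $z_0$ is unitary modulo the normal element $z_1$ (Theorem~\ref{thm.lens}). For the sphere, one argument about a shortest word replaces all three results above, and shows that $\cO(L_q(N;k,l))$ is principal if and only if $k$ divides $N$ (Theorem~\ref{thm.all}). Neither proof needs a linear basis, a presentation of the lens space, or a formula for $z_0^lz_0^{*l}$. Section~\ref{sec.high} treats higher dimensions. The presentation theorem is reproved in Section~\ref{sec.alg}, so that all three theorems of \cite{BF} are accounted for, but the principality proofs do not depend on it. We do not revisit the results of \cite{BF} on representations, index pairings and $K$-theory.

Several ingredients are borrowed. Lemma~\ref{lem.crit} is the standard link between strong gradings and Hopf--Galois extensions \cite{Dade,NV,Ulb}, and we include its proof. The closest precedent for our proof of Theorem~\ref{thm.lens} is the expansion of $(z_0z_0^*+z_1z_1^*)^r$ that Sitarz and Venselaar use for cyclic group actions in \cite[Proposition~2.2]{SV}. The obstruction for $k>1$ and $N=1$ is noted in a remark in \cite[Section~3]{Brz:Wey}. Lemma~\ref{lem.word} is a form of the ladder argument familiar from the $q$-oscillator and from generalized Weyl algebras \cite{Bav}.

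All algebras are complex, associative and unital. For subspaces $X,Y$ of an algebra, $XY$ is the linear span of the products. A \emph{word} is a product of generators, the empty word being $1$.

\section{Generators and relations for quantum teardrops}\label{sec.alg}
In this section and the next, $A=\cO(S^3_q)$, $\alpha=z_0$, $\beta=z_1^*$ and $a=\beta\beta^*$. Relations \eqref{sph} and their adjoints read
\begin{subequations}\label{su}
\begin{gather}
\alpha\beta=q\beta\alpha,\quad \alpha\beta^*=q\beta^*\alpha,\quad \beta\alpha^*=q\alpha^*\beta,\quad \beta^*\alpha^*=q\alpha^*\beta^*, \label{su1}\\
\beta\beta^*=\beta^*\beta=a,\qquad \alpha\alpha^*=1-a,\qquad \alpha^*\alpha=1-q^{-2}a. \label{su2}
\end{gather}
\end{subequations}
Hence $a$ commutes with $\beta$ and $\beta^*$, and
\begin{equation}\label{comm}
a\alpha=q^{-2}\alpha a,\qquad a\alpha^*=q^2\alpha^*a.
\end{equation}
The weights $k,l$ give a grading $A=\bigoplus_{n\in\ZZ}A_n$ with
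\[
\alpha\in A_k,\qquad \alpha^*\in A_{-k},\qquad \beta\in A_{-l},\qquad \beta^*\in A_l,
\]
and $\cO(\WP_q(k,l))=A_0$.

\begin{theorem}[{\cite[Theorem~2.1]{BF}}]\label{thm.pres}
Let $k,l$ be coprime. The $*$-algebra $\cO(\WP_q(k,l))$ is generated by $a$ and $b=\alpha^l\beta^k$, with defining relations
\begin{equation}\label{wp}
\begin{gathered}
a^*=a,\qquad ab=q^{-2l}ba,\\
bb^*=q^{2kl}a^k\prod_{m=0}^{l-1}(1-q^{2m}a),\qquad b^*b=a^k\prod_{m=1}^{l}(1-q^{-2m}a).
\end{gathered}
\end{equation}
\end{theorem}
\begin{proof}
Write $x^{[r]}=x^r$ and $x^{[-r]}=x^{*r}$ for $r\geq0$. In any word we can move $\beta$ and $\beta^*$ to the right, replace neighbouring adjoint letters by polynomials in $a$, and move these polynomials to the left. Thus
\begin{equation}\label{span}
A=\sum_{m,n\in\ZZ}\CC[a]\,\alpha^{[m]}\beta^{[n]}.
\end{equation}
The summand labelled $(m,n)$ has degree $km-ln$. This is zero exactly when $(m,n)=(lr,kr)$ for an integer $r$, and then the summand is $\CC[a]\,b^{[r]}$. So $a$ and $b$ generate $A_0$. The first two relations \eqref{wp} are clear. The other two follow by cancelling adjoint letters from the middle outwards, using \eqref{su2} and \eqref{comm}.

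The same cancellation shows that every element of the abstract $*$-algebra defined by \eqref{wp} is a finite sum $\sum_r f_r(a)b^{[r]}$ with polynomials $f_r$. Suppose that such a sum is zero in $A$. As in the second proof in \cite{BF}, let $A$ act on the space with basis $e_0,e_1,\ldots$ by
\begin{gather*}
\alpha e_j=(1-q^{2j})^{1/2}e_{j-1},\qquad \alpha^*e_j=(1-q^{2j+2})^{1/2}e_{j+1},\\
\beta e_j=\beta^*e_j=q^{j+1}e_j;
\end{gather*}
these operators satisfy \eqref{su}. For large $j$, the vector $b^{[r]}e_j$ is a non-zero multiple of $e_{j-lr}$. Hence $f_r(q^{2(j-lr+1)})=0$ for all large $j$, and every $f_r$ is zero.
\end{proof}

\section{Principal circle bundles over quantum teardrops}\label{sec.princ}
A $\ZZ$-graded algebra $R$ is the same thing as a comodule algebra over $H=\cO(U(1))=\CC[u,u^{-1}]$. The coaction is $\varrho(r)=r\ot u^n$ for $r\in R_n$, and the coinvariants are $R_0$.

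\begin{definition}[{\cite{BH}, \cite[Definition~3.1]{BF}}]\label{def.princ}
The comodule algebra $R$ is \emph{principal} if
\begin{enumerate}
\item[(a)] the map $\can: R\ot_{R_0}R\to R\ot H$, $r\ot r'\mapsto r\varrho(r')$, is bijective, and
\item[(b)] the product $R_0\ot R\to R$ has a section which is left $R_0$-linear and right $H$-colinear.
\end{enumerate}
\end{definition}

The following lemma holds for every $\ZZ$-graded algebra $A$.

\begin{lemma}\label{lem.crit}
Let $N\geq1$ and $R=\bigoplus_nR_n$, where $R_n=A_{Nn}$. Then $R$ is principal if and only if the left ideals $AA_N$ and $AA_{-N}$ are both equal to $A$. In that case $AA_{Nn}=A$ for all $n\in\ZZ$.
\end{lemma}
\begin{proof}
The image of $\can$ is $\bigoplus_n RR_n\ot u^n$. If $\can$ is onto, it follows that $1\in RR_n\subseteq AA_{Nn}$ for all $n$.

Conversely, if $1\in AA_{\pm N}$, then taking parts of degree zero gives $1\in R_{\mp1}R_{\pm1}$. If $1$ lies in $R_{-m}R_m$ and in $R_{-n}R_n$, then it lies in $R_{-m}(R_{-n}R_n)R_m\subseteq R_{-m-n}R_{m+n}$. So for every $n$ we may fix a decomposition
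\[
1=\sum_i x_{n,i}\,y_{n,i},\qquad x_{n,i}\in R_{-n},\quad y_{n,i}\in R_n .
\]
The map sending $r\in R_n$ to $\sum_i rx_{n,i}\ot y_{n,i}\in R_0\ot R_n$ is the section required in (b). The map $r\ot u^n\mapsto\sum_i rx_{n,i}\ot_{R_0}y_{n,i}$ is a right inverse of $\can$. It is also a left inverse, because for $r'\in R_n$ the elements $r'x_{n,i}$ lie in $R_0$, whence $\sum_i rr'x_{n,i}\ot_{R_0}y_{n,i}=r\ot_{R_0}r'$.
\end{proof}

We return to $A=\cO(S^3_q)$ and first take $k=1$. Modulo $l$, the degrees of $\alpha$ and $\beta$ are $1$ and $0$, so $\cO(L_q(l;1,l))=\bigoplus_nA_{ln}$ is the algebra of $\ZZ_l$-invariants used in \cite{BF}. Its coaction is also the one used there: by \eqref{span} the $*$-algebra is generated by $\alpha^l$ and $\beta$, which are sent to $\alpha^l\ot u$ and $\beta\ot u^{-1}$.

\begin{theorem}[{\cite[Theorem~3.3]{BF}}]\label{thm.lens}
For every $l\geq1$, $\cO(L_q(l;1,l))$ is a principal $\cO(U(1))$-comodule algebra over $\cO(\WP_q(1,l))$.
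\end{theorem}
\begin{proof}
Both $\beta$ and $\beta^*$ commute with all generators up to non-zero scalars, so $A\beta$ and $A\beta^*$ are two-sided ideals. Each contains $a$, so modulo either of them $\alpha$ and $\alpha^*$ are mutually inverse, by \eqref{su2}. Therefore
\[
1\in A\alpha^l+A\beta^*\subseteq AA_l,\qquad 1\in A\alpha^{*l}+A\beta\subseteq AA_{-l},
\]
and Lemma~\ref{lem.crit} applies.
\end{proof}

Should an explicit strong connection be wanted, the two inclusions are realised by the telescoping sums
\[
1=\alpha^{*l}\alpha^l+\sum_{j=0}^{l-1}q^{-2j-2}\alpha^{*j}\alpha^j\beta\beta^*,\qquad
1=\alpha^{l}\alpha^{*l}+\sum_{j=0}^{l-1}q^{2j}\alpha^{j}\alpha^{*j}\beta^*\beta .
\]
Nesting these as in the proof of Lemma~\ref{lem.crit} gives the section in (b).

Now let $k,l$ be any positive integers. The proof above also works for $q=1$. The next lemma does not, and it explains why the quantum sphere behaves differently from the classical one.

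\begin{lemma}\label{lem.word}
Let $J$ be a proper left ideal of $A$.
\begin{enumerate}
\item[(i)] If $\alpha\in J$, then $J$ contains no word in $\alpha^*,\beta^*$.
\item[(ii)] If $\alpha^*\in J$, then $J$ contains no word in $\alpha,\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Otherwise take a shortest such word in $J$. It is not empty, so it is $xw$ with $x$ a letter and $w\notin J$. We show that $x^*xw$ is congruent modulo $J$ to a non-zero multiple of $w$, which is absurd since $x^*xw\in J$.

(i) Here $1-q^{-2}a=\alpha^*\alpha\in J$. If $\alpha^*$ occurs $j$ times in $w$, then $aw=q^{2j}wa\equiv q^{2j+2}w$. As $x^*x$ is $1-a$ or $a$, the multiple is $1-q^{2j+2}$ or $q^{2j+2}$.

(ii) Here $1-a=\alpha\alpha^*\in J$. If $\alpha$ occurs $j$ times in $w$, then $aw=q^{-2j}wa\equiv q^{-2j}w$. As $x^*x$ is $1-q^{-2}a$ or $a$, the multiple is $1-q^{-2j-2}$ or $q^{-2j}$.
\end{proof}

\begin{theorem}\label{thm.all}
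For $n\in\ZZ$, one has $AA_n=A$ if and only if $k$ divides $n$. Consequently, $\cO(L_q(N;k,l))$ is a principal $\cO(U(1))$-comodule algebra over $\cO(\WP_q(k,l))$ if and only if $k$ divides $N$. In particular, $\cO(S^3_q)$ is principal if and only if $k=1$.
\end{theorem}
\begin{proof}
The component $A_k$ contains $\alpha$ and $\alpha^{*(l-1)}\beta^{*k}$, while $A_{-k}$ contains $\alpha^*$ and $\alpha^{l-1}\beta^k$. By Lemma~\ref{lem.word}, $AA_k=AA_{-k}=A$. By Lemma~\ref{lem.crit}, $AA_n=A$ for every multiple $n$ of $k$.

The $*$-algebra map $A\to\CC[u,u^{-1}]$ given by $\alpha\mapsto u^k$, $\beta\mapsto0$ preserves degrees and has image $\CC[u^k,u^{-k}]$. If $k$ does not divide $n$, it annihilates $AA_n$ but not $1$. The remaining statements follow from Lemma~\ref{lem.crit}.
\end{proof}

The `if' part for lens spaces is known when $kl$ divides $N$ \cite{AKL} and when $k=1$ \cite{BF2,SV}. The smallest counterexample to \cite[Theorem~3.2]{BF} is $(k,l)=(1,2)$. There $\alpha$ and $\alpha^*\beta^*$ have degree one, and \eqref{su2} gives
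\[
\can\bigl(\beta\alpha\ot\alpha^*\beta^*+q^2(1-q^2-a)\alpha^*\ot\alpha\bigr)=q^2(1-q^2)\ot u ,
\]
whereas the argument in \cite{BF} asserts that $1\ot u$ is not in the image.

In \cite{BF} a coaction on $A$ is called \emph{almost free} if the cokernel of the canonical map is a finitely generated left $A$-module. Theorem~\ref{thm.all} sharpens \cite[Corollary~3.6]{BF} as follows.

\begin{corollary}
The coaction on $\cO(S^3_q)$ with weights $k,l$ is free if $k=1$, and is not almost free if $k>1$.
\end{corollary}
\begin{proof}
The cokernel is $\bigoplus_{n}A/AA_n$. All summands vanish if $k=1$, and infinitely many are non-zero if $k>1$.
\end{proof}

\section{Quantum weighted projective spaces of higher dimension}\label{sec.high}
The ladder argument carries over to $A=\cO(S_q^{2n+1})$, $n\geq1$. The theorem below contains the two cases $N=l_0\cdots l_n$ and $N=l_0=1$ established for these spheres in \cite[Proposition~4.2 and Theorem~4.3]{BF2}. We are not aware of an earlier statement of the full criterion.

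\begin{theorem}
For positive integers $N,l_0,\ldots,l_n$, the $\cO(U(1))$-comodule algebra $\cO(L_q(N;l_0,\ldots,l_n))$ is principal if and only if $l_0$ divides $N$.
\end{theorem}
\begin{proof}
Necessity follows as in Theorem~\ref{thm.all}, from the $*$-algebra map with $z_0\mapsto u^{l_0}$ and $z_i\mapsto0$ for $i\geq1$. For sufficiency, Lemma~\ref{lem.crit} leaves us to show that $AA_{\pm l_0}=A$.

Put $a=\sum_{i\geq1}z_iz_i^*$. By \eqref{sph},
\[
z_0z_0^*=1-a,\quad z_0^*z_0=1-q^{-2}a,\quad az_0=q^{-2}z_0a,\quad az_0^*=q^2z_0^*a .
\]
For $i\geq1$, both $z_i$ and $z_i^*$ commute with $z_0z_0^*$, and hence with $a$. Clearly $a\in\sum_{i\geq1}Az_i^*$. Downward induction on $i$ in the first relation \eqref{sph2} shows that also $a\in\sum_{i\geq1}Az_i$.

Suppose that $J=AA_{l_0}$ is proper, and let $w\notin J$ be a word in $z_0^*,z_1,\ldots,z_n$ containing $z_0^*$ exactly $j$ times. Since $z_0\in J$, we have $aw\equiv q^{2j+2}w$ modulo $J$. Thus neither $(1-a)w$ nor $aw$ lies in $J$. It follows that $z_0^*w\notin J$, and that $z_iw\notin J$ for at least one $i\geq1$.

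Starting from $w=1$, we obtain a word of length $nl_0$ in $z_1,\ldots,z_n$ outside $J$. Some $z_i$ occurs in it at least $l_0$ times. These letters commute up to non-zero scalars, so the word lies in $Az_i^{l_0}$, and $z_i^{l_0}\notin J$. Then $z_0^{*(l_i-1)}z_i^{l_0}\notin J$, although this element has degree $l_0$. This is a contradiction.

For $J=AA_{-l_0}$, use words in $z_0,z_1^*,\ldots,z_n^*$, with $j$ counting the letters $z_0$. Now $z_0^*\in J$ gives $aw\equiv q^{-2j}w$, so if $w\notin J$ then neither $(1-q^{-2}a)w$ nor $aw$ lies in $J$. The same steps produce an element $z_0^{l_i-1}z_i^{*l_0}$ of degree $-l_0$ outside $J$, again a contradiction.
\end{proof}

\end{document}
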